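\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Eaux}{\mathbb E_{\mathrm{aux}}}

\begin{document}

\title[Random Ergodic Averages in $L^1$]{A Short Proof of $L^1$ Pointwise Convergence for Random Ergodic Averages of Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain proved that sparse random sequences of integers satisfy the pointwise ergodic theorem in $L^p$ for $p>1$. At the $L^1$ endpoint, LaVictoire treated random sequences that grow more slowly than the squares, and Burstein, Catani and Krause recently reached quadratic growth. We give a short and elementary proof of their theorem. A scalar martingale inequality and a sampling argument yield one convolution estimate with a power saving. Convergence then follows from Birkhoff's theorem by truncation, with no Fourier analysis, Calder\'on--Zygmund decomposition or matrix concentration. An appendix extends the result to random sequences growing like $n^c$ with $2<c<5/2$.
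\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{measure-preserving system} we mean a $\sigma$-finite measure space $(X,\mathcal F,\mu)$ with a measurable map $T:X\to X$, not necessarily invertible, that preserves $\mu$. Write $T^nf:=f\circ T^n$. Given an increasing sequence $\{a_n\}$ of positive integers, we ask whether the averages
\begin{equation}\label{eq:averages}
\frac1N\sum_{n\le N}T^{a_n}f
\end{equation}
converge almost everywhere. For $a_n=n$, Birkhoff's theorem \cite{Birkhoff} says that they do for all $f\in L^1$.

Bourgain \cite{Bourgain88,Bourgain89} proved convergence along the squares for $f\in L^p$, $1<p<\infty$, and Buczolich and Mauldin \cite{BM} showed that it can fail for $p=1$. Sparse sequences that do work in $L^1$ were found by Buczolich \cite{Buczolich} and by Urban and Zienkiewicz \cite{UZ}. The latter authors treated $\lfloor n^c\rfloor$ for $c$ slightly larger than $1$, a range since widened by Mirek \cite{Mirek} and by Krause and Sun \cite{KS}. Christ \cite{Christ} gave algebraic examples of quadratic and faster growth.

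The random model also goes back to \cite{Bourgain88}. Let $\{\xi_n\}_{n\ge1}$ be independent random variables with values in $\{0,1\}$ and
\[
\mathbb E\xi_n=\sigma_n=n^{-\alpha},\qquad 0<\alpha<1,
\]
and let $a_1<a_2<\cdots$ list the integers $n$ with $\xi_n=1$. Almost surely, $a_n$ is comparable to $n^{1/(1-\alpha)}$. Bourgain's work gives convergence in $L^p$ for $1<p<\infty$, and LaVictoire \cite{LaVictoire} proved the $L^1$ theorem for $\alpha<1/2$. The critical case was settled in \cite[Theorem 1.2]{BCK}.

\begin{theorem}[Burstein--Catani--Krause]\label{thm:main}
Let $\sigma_n=n^{-1/2}$. There is an event of probability one on which, for every $\sigma$-finite measure-preserving system $(X,\mathcal F,\mu,T)$ and every $f\in L^1(X,\mu)$, the averages \eqref{eq:averages} converge $\mu$-almost everywhere.
\end{theorem}

The purpose of this paper is to give a simpler proof. The only external result it needs, beyond basic probability, is Birkhoff's theorem. It also identifies the limit as the Birkhoff limit, and recovers the weak-type maximal inequality of \cite{BCK} (Remark~\ref{rem:weak}).

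The proof in \cite{BCK} starts from Bourgain's $L^2$ theorem. It uses a Fourier bound, a Calder\'on--Zygmund decomposition, level sets and a splitting into short and long gaps to reduce to an estimate for indicators of small sets. That estimate is proved by symmetrization, the Hanson--Wright inequality and a concentration inequality for matrix-valued $U$-statistics. None of these steps is used here. We do keep two ideas from \cite{BCK}. One is to replace the input by a small random sample, so that a union bound becomes affordable, in the tradition of Maurey's method \cite{Pisier}. The other is to treat separately the collisions that have a ``heavy center''.

Two changes account for the simplification. First, we write the sampled quadratic form as a martingale and clip its coefficients at $1$. The clipped sum obeys a scalar exponential bound for \emph{every} sample, so we never have to show that a sample is well behaved. The part that was clipped off is needed only in expectation, where it is bounded by counting collisions. Second, we sample from an arbitrary nonnegative function, and take a sample whose size is a power of the scale. This gives a single inequality with a power saving, Proposition~\ref{prop:key}. It is strong enough for Theorem~\ref{thm:main} to follow directly, by the scheme of truncation and lacunary subsequences in Etemadi's proof of the strong law of large numbers \cite{Etemadi}. As in \cite{UZ,LaVictoire,Christ}, we truncate at a height equal to the number of terms in the average.

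The authors of \cite{BCK} expected that some exponents $\alpha>1/2$ could be treated, possibly all $\alpha<2/3$. Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, confirms this for $\alpha<3/5$.

\subsection{Remarks on Notation}
The notation $A\lesssim B$ means $A\le CB$ with $C$ absolute, and a subscript lists parameters on which $C$ may depend. The random outcome is denoted by $\omega$. We put $t_+:=\max(t,0)$ and $[M]:=\{1,\dots,M\}$. Norms of functions on $\Z$ refer to counting measure, and $h*g(x):=\sum_nh(n)g(x-n)$. Finally,
\[
A_Nf:=\frac1N\sum_{n=1}^NT^nf .
\]
We use Birkhoff's theorem in the following form: if $f\in L^1(X,\mu)$, then $A_Nf$ converges almost everywhere to a function $\bar f$ with $\|\bar f\|_{L^1}\le\|f\|_{L^1}$. See \cite[Theorem 1.14]{Walters}; the norm bound is Fatou's lemma.

\section{Problem Setup and Reduction to a Single-Scale Estimate}\label{sec:reduction}

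Until the appendix, $\sigma_n=n^{-1/2}$. A \emph{block} is a pair $(N,I)$, where $N\ge16$ is an integer and $I\subseteq(N/2,N]\cap\Z$. For a block we write
\[
W:=N^{1/2},\qquad S:=\{n\in I:\xi_n=1\},\qquad \sigma(n):=\sigma_n\one_I(n),\qquad Y:=\one_S-\sigma .
\]
Thus $0\le\sigma\le2/W$, $\|\sigma\|_1\le2W$, and $-2/W\le Y\le\one_S$.

\begin{proposition}\label{prop:key}
There is an absolute constant $C$ such that, for each block, the following holds with probability at least $1-3/N$. We have $|S|\le CW$, and
\begin{equation}\label{eq:key}
\|Y*g\|_2^2\le C\big(W\|g\|_2^2+N^{-1/20}\|g\|_1^2\big)
\end{equation}
for every $g:\Z\to[0,\infty)$ supported on $2N$ consecutive integers.
\end{proposition}

We call a block \emph{good} when this conclusion holds. For $\alpha<1/2$, LaVictoire obtains an inequality of this shape from a pointwise bound on the autocorrelation of $Y$. For $\alpha=1/2$ that pointwise bound has no power saving, and the saving appears only after averaging against $g$.

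\subsection{Transference}
Given a block and a measure-preserving system, set
\[
\Delta F:=\frac1W\sum_{n\in I}Y(n)\,T^nF .
\]
The next lemma is Calder\'on's transference argument \cite{Calderon}. Capping the integrand at $1$ takes the place of a Calder\'on--Zygmund decomposition.

\begin{lemma}\label{lem:transfer}
If the block is good and $F\ge0$ is bounded and integrable, then
\[
\int_X\min(1,|\Delta F|^2)\,d\mu\lesssim W^{-1}\|F\|_{L^2}^2+N^{-1/40}\|F\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Fix $x\in X$. Let $g(-j):=F(T^jx)$ for $j\in[2N]$, and let $g$ vanish elsewhere. Then $Y*g(-i)=W\Delta F(T^ix)$ for $0\le i<N$, so \eqref{eq:key} gives
\[
\frac1N\sum_{i=0}^{N-1}|\Delta F(T^ix)|^2\lesssim W^{-1}A_{2N}(F^2)(x)+N^{-1/20}\big(A_{2N}F(x)\big)^2 .
\]
Since $\min(1,s+t^2)\le s+t$ for $s,t\ge0$, it follows that
\[
\frac1N\sum_{i=0}^{N-1}\min\big(1,|\Delta F(T^ix)|^2\big)\lesssim W^{-1}A_{2N}(F^2)(x)+N^{-1/40}A_{2N}F(x).
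\]
Integrate in $x$ and use the invariance of $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} conditional on Proposition \ref{prop:key}}

\begin{proof}
For $\rho\in\{2^{1/q}:q\in\mathbb N\}$, put
\[
N_k:=\lceil\rho^k\rceil,\qquad I_k:=(N_{k-1},N_k]\cap\Z,
\]
and let $W_k,S_k,\Delta_k$ be the objects attached to $(N_k,I_k)$. By Proposition~\ref{prop:key} and the Borel--Cantelli lemma, almost surely there is for each $\rho$ an index $k_0$ such that $(N_k,I_k)$ is a good block for all $k\ge k_0$. Fix such an outcome. It has been chosen without reference to any system or function.

Now fix a system and $f\in L^1(X,\mu)$. By linearity we may assume $0\le f<\infty$. Write
\[
U_N:=\sum_{n\le N}\xi_nT^nf .
\]
We will show that
\begin{equation}\label{eq:goal}
N^{-1/2}U_N\longrightarrow2\bar f\qquad\text{almost everywhere.}
\end{equation}
This suffices. Applied to $f=1$ on the one-point system, \eqref{eq:goal} gives $N^{-1/2}\sum_{n\le N}\xi_n\to2$. Hence $U_N/\sum_{n\le N}\xi_n\to\bar f$, and the averages \eqref{eq:averages} are the values of this quotient at $a_1,a_2,\dots$.

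Fix $\rho$, and define
\[
f_k:=f\one_{\{f\le W_k\}},\qquad B_k:=\bigcup_{n\in S_k}T^{-n}\{f>W_k\}.
\]
For $k\ge k_0$ we have $\mu(B_k)\lesssim W_k\,\mu(f>W_k)$. Since $W_k$ grows geometrically,
\[
\sum_{k:\,W_k<t}W_k+\sum_{k:\,W_k\ge t}\frac{t^2}{W_k}\lesssim_\rho t\qquad(t\ge0).
\]
Take $t=f(x)$, integrate, and apply Lemma~\ref{lem:transfer} to each $f_k$. As $\sum_kN_k^{-1/40}<\infty$, we obtain
\begin{equation}\label{eq:summable}
\sum_{k\ge k_0}\Big(\mu(B_k)+\int_X\min(1,|\Delta_kf_k|^2)\,d\mu\Big)\lesssim_\rho\|f\|_{L^1}.
\end{equation}
So almost every $x$ lies in only finitely many $B_k$ and satisfies $\Delta_kf_k(x)\to0$.

Put $w_1:=0$, and $w_n:=T^nf_k$ for $n\in I_k$, $k\ge1$. Outside $B_k$,
\begin{equation}\label{eq:block}
\sum_{n\in I_k}\xi_nT^nf=\sum_{n\in I_k}\sigma_nw_n+W_k\Delta_kf_k .
\end{equation}
Summing over the blocks and using geometric growth again gives
\[
U_{N_k}=\sum_{n\le N_k}\sigma_nw_n+o(W_k)\qquad\text{almost everywhere.}
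\]

For $L\in\mathbb N$, let $f^L:=f\one_{\{f\le L\}}$. We have $T^nf^L\le w_n\le T^nf$ for all large $n$, and the Birkhoff limits satisfy $\|\bar f-\overline{f^L}\|_{L^1}\le\|f-f^L\|_{L^1}\to0$ as $L\to\infty$. Therefore $\frac1N\sum_{n\le N}w_n\to\bar f$ almost everywhere. Summation by parts turns this into $N^{-1/2}\sum_{n\le N}\sigma_nw_n\to2\bar f$. Thus $U_{N_k}/W_k\to2\bar f$ almost everywhere.

Finally, $U_N$ is nondecreasing in $N$ and $N_k/N_{k-1}\to\rho$. So at almost every point, all limit points of $N^{-1/2}U_N$ lie between $2\rho^{-1/2}\bar f$ and $2\rho^{1/2}\bar f$. Letting $\rho\to1$ proves \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:weak}
The weak-type inequality also follows. Take $\rho=2$ and $f\ge0$. By \eqref{eq:summable} and the maximal ergodic theorem, all $x$ outside a set of measure $\lesssim\|f\|_{L^1}$ satisfy $\sup_NA_Nf(x)\le1$, as well as $x\notin B_k$ and $|\Delta_kf_k(x)|\le1$ for every $k\ge k_0$. At such points \eqref{eq:block} is at most $3W_k$ for $k\ge k_0$, and $U_{N_{k_0}}\le N_{k_0}$. Hence $\sup_NN^{-1/2}U_N(x)\lesssim_\omega1$. Rescaling $f$ gives
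\[
\mu\Big(\sup_NN^{-1/2}U_N>\lambda\Big)\lesssim_\omega\lambda^{-1}\|f\|_{L^1}\qquad(\lambda>0).
\]
\end{remark}

\section{Probabilistic Estimates}\label{sec:probability}

Fix a block. Everything we need to know about $S$ comes from the following standard exponential inequality; compare \cite{Freedman}.

\begin{lemma}\label{lem:exp}
For $v\in I$, let $\psi_v\in[-1,1]$ be a function of $(\xi_u)_{u<v}$. Then, for each $t>0$, with probability at least $1-e^{-t}$,
\[
\sum_{v\in I}Y(v)\psi_v\le\sum_{v\in I}\sigma(v)\psi_v^2+t .
\]
\end{lemma}

\begin{proof}
The variable $Y(v)$ has mean zero and variance at most $\sigma(v)$, and $e^z\le1+z+z^2$ for $|z|\le1$. Hence
\[
\mathbb E\big[e^{Y(v)\psi_v}\,\big|\,(\xi_u)_{u<v}\big]\le1+\sigma(v)\psi_v^2\le e^{\sigma(v)\psi_v^2}.
\]
Iterating gives $\mathbb E\exp\sum_v\big(Y(v)\psi_v-\sigma(v)\psi_v^2\big)\le1$, and Markov's inequality finishes the proof.
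\end{proof}

Set
\[
r(d):=|S\cap(S+d)|,\qquad D:=\max\Big(1,\max_{d\ne0}r(d)\Big),\qquad m:=\lfloor N^{1/9}\rfloor .
\]
A \emph{sample} is a tuple $(b_1,\dots,b_m,c_1,\dots,c_m)\in[2N]^{2m}$. To each sample we attach the coefficients
\begin{equation}\label{eq:phi}
\phi_v:=\sum_{i,j:\ b_i>c_j}Y(v-b_i+c_j),\qquad v\in I .
\end{equation}
Because of the restriction $b_i>c_j$, the coefficient $\phi_v$ depends only on $(\xi_u)_{u<v}$.

\begin{lemma}\label{lem:event}
With probability at least $1-3/N$, all of the following hold, with absolute implied constants:
\begin{enumerate}
\item[(i)] $|S|+\|Y\|_1\lesssim W$;
\item[(ii)] $D\lesssim\log N$;
\item[(iii)] $\displaystyle\sum_{v\in I}Y(v)\min(\phi_v,1)\lesssim m^{3/2}\log N$ for every sample.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:exp} three times, each time discarding an event of probability at most $1/N$.

For (i), take $\psi_v=1$ and $t=\log N$. This gives $|S|\le2\|\sigma\|_1+\log N\lesssim W$, and $\|Y\|_1\le|S|+\|\sigma\|_1$.

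For (ii), take $\psi_v=\one_S(v-d)$ and $t=2\log N$, with a union bound over $1\le d<N$. This gives
\[
r(d)\le2\sum_v\sigma(v)\one_S(v-d)+2\log N\le\frac{4|S|}W+2\log N\lesssim\log N .
\]
These values of $d$ suffice, since $r$ is even and vanishes for $|d|\ge N$.

For (iii), note that $\phi_v\ge-2m^2/W\ge-1$. We may therefore take $\psi_v=m^{-1/2}\min(\phi_v,1)$ and $t=3m\log(2N)$, with a union bound over the $(2N)^{2m}$ samples. Since $\psi_v^2\le|\phi_v|/m$ and $\sum_v|\phi_v|\le m^2\|Y\|_1$, part (i) gives
\[
\sum_v\sigma(v)\psi_v^2\le\frac{2m\|Y\|_1}W\lesssim m .
\]
Hence $\sum_vY(v)\psi_v\lesssim m\log N$, which is (iii).
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

Fix an outcome for which the conclusions of Lemma~\ref{lem:event} hold, so that $S$ and $Y$ are no longer random. After translating and rescaling, we may assume that $g$ is a probability distribution on $[2N]$. Expanding the square gives
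\begin{equation}\label{eq:expand}
\|Y*g\|_2^2=\|Y\|_2^2\|g\|_2^2+2Q,\qquad
Q:=\sum_{b>c}g(b)g(c)\sum_{v\in I}Y(v)Y(v-b+c).
\end{equation}
Since $\|Y\|_2^2\le\|Y\|_1\lesssim W$, it is enough to prove that
\begin{equation}\label{eq:Q}
Q\le C'\big(W\|g\|_2^2+N^{-1/20}\big)
\end{equation}
for an absolute constant $C'$.

\subsection{Heavy centers}
Let
\[
g_\pm:=\one_{\pm S}*g,\qquad\tau:=\sqrt{2D}\,\|g\|_2,\qquad h_\pm:=g_\pm\one_{\{g_\pm>\tau\}}.
\]
The following is a version of \cite[Lemma 8.1]{BCK} for functions. Its proof is the large values argument of Hal\'asz and Montgomery \cite{Montgomery}.

\begin{lemma}\label{lem:heavy}
We have $\langle g_\pm,h_\pm\rangle\le2|S|\,\|g\|_2^2$.
\end{lemma}

\begin{proof}
Fix a sign, and write $h:=h_\pm$ and $E:=\langle g_\pm,h\rangle=\|h\|_2^2$. Then $\|h\|_1\le E/\tau$, and
\[
\|\one_{\mp S}*h\|_2^2=\sum_{x,y}h(x)h(y)r(x-y)\le|S|E+D\|h\|_1^2\le|S|E+\frac{DE^2}{\tau^2}.
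\]
Since $E=\langle g,\one_{\mp S}*h\rangle$, the Cauchy--Schwarz inequality gives $E^2\le|S|\,\|g\|_2^2\,E+E^2/2$.
\end{proof}

Let $v\in S$. Call $(b,c)$ a \emph{collision at $v$} if $b>c$ and $v-b+c\in S$. Call the collision \emph{heavy} if $g_+(c+v)>\tau$ or $g_-(b-v)>\tau$, and \emph{light} otherwise.

If $c$ is fixed and $b$ is drawn from $g$, a collision at $v$ requires $b\in c+v-S$, which has probability $g_+(c+v)$. If $b$ is fixed and $c$ is drawn from $g$, it requires $c\in b-v+S$, which has probability $g_-(b-v)$. In particular:
\begin{equation}\label{eq:light}
\text{with either coordinate fixed, a light collision at $v$ has probability at most $\tau$.}
\end{equation}

\subsection{Sampling and conclusion}
Draw $b_1,\dots,b_m,c_1,\dots,c_m$ independently from $g$, and write $\Eaux$ for the expectation over this sample. By \eqref{eq:phi} and \eqref{eq:expand},
\[
m^2Q=\Eaux\sum_{v\in I}Y(v)\phi_v .
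\]
For $v\in S$, let $H_v$ and $L_v$ be the numbers of index pairs $(i,j)$ for which $(b_i,c_j)$ is a heavy or a light collision at $v$, respectively. Since $Y\le\one_S$, we have $\phi_v\le H_v+L_v$, and so
\[
(\phi_v-1)_+\le H_v+L_v(L_v-1).
\]
Writing $\phi_v=\min(\phi_v,1)+(\phi_v-1)_+$ and using $Y\le\one_S$ once more, we find
\begin{equation}\label{eq:split}
m^2Q\le\Eaux\sum_{v\in I}Y(v)\min(\phi_v,1)+\sum_{v\in S}\Eaux H_v+\sum_{v\in S}\Eaux L_v(L_v-1).
\end{equation}
The first term is bounded by Lemma~\ref{lem:event}(iii).

For the second, condition on $c_j$ when counting collisions with $g_+(c_j+v)>\tau$, and on $b_i$ when counting those with $g_-(b_i-v)>\tau$. By Lemma~\ref{lem:heavy},
\begin{equation}\label{eq:H}
\begin{split}
\sum_{v\in S}\Eaux H_v
&\le m^2\sum_{v\in S}\Big(\sum_cg(c)h_+(c+v)+\sum_bg(b)h_-(b-v)\Big)\\
&=m^2\big(\langle g_+,h_+\rangle+\langle g_-,h_-\rangle\big)\le4m^2|S|\,\|g\|_2^2 .
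\end{split}
\end{equation}

For the third, let $q_v$ be the probability that $(b_1,c_1)$ is a collision at $v$. Then
\[
\sum_{v\in S}q_v=\sum_{b>c}g(b)g(c)r(b-c)\le D .
\]
The product $L_v(L_v-1)$ counts the choices of distinct index pairs $(i,j)$, $(i',j')$ that both give light collisions at $v$. If $i'\ne i$, condition on all sample points except $b_{i'}$. Otherwise $j'\neq j$, and we condition on all except $c_{j'}$. In either case $(b_i,c_j)$ is determined, so \eqref{eq:light} shows that both are light collisions with probability at most $\tau q_v$. Therefore
\[
\sum_{v\in S}\Eaux L_v(L_v-1)\le m^4\tau D .
\]

Inserting the three bounds into \eqref{eq:split} gives
\[
Q\lesssim m^{-1/2}\log N+W\|g\|_2^2+m^2D^{3/2}\|g\|_2 .
\]
The last term is at most $W\|g\|_2^2+m^4D^3/W$. Since $m=\lfloor N^{1/9}\rfloor$ and $D\lesssim\log N$,
\[
m^{-1/2}\log N+\frac{m^4D^3}W\lesssim N^{-1/18}(\log N)^3\lesssim N^{-1/20}.
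\]
This proves \eqref{eq:Q}. The proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:main} are complete.\qed

\appendix

\section{Beyond the Critical Exponent}\label{app}

Letting the sample size depend on $g$, and counting light collisions a little more carefully, gives the following extension.

\begin{theorem}\label{thm:beyond}
The conclusion of Theorem~\ref{thm:main} holds for $\sigma_n=n^{-\alpha}$ whenever $1/2<\alpha<3/5$.
\end{theorem}

\begin{proof}
Constants may now depend on $\alpha$, and $N$ is large in terms of $\alpha$. For a block, set
\[
W:=N^{1-\alpha},\qquad\kappa:=W^2/N\le1,\qquad\delta:=(3-5\alpha)/14,
\]
so that $\kappa^{-1}W^{-1/2}=N^{-7\delta}$. We have $\sigma\le2\kappa/W$, $\|\sigma\|_1\le2W$ and $\|\sigma\|_2^2\le4\kappa$. We claim that Proposition~\ref{prop:key} holds with \eqref{eq:key} replaced by
\begin{equation}\label{eq:key2}
\|Y*g\|_2^2\lesssim W\|g\|_2^2+N^{-\delta}\kappa\|g\|_1^2 .
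\end{equation}
Given this, the proof of Lemma~\ref{lem:transfer} yields that lemma with $N^{-\delta/2}$ in place of $N^{-1/40}$. The rest of Section~\ref{sec:reduction} then gives $N^{\alpha-1}U_N\to\bar f/(1-\alpha)$ almost everywhere, and the theorem follows.

Parts (i) and (ii) of Lemma~\ref{lem:event} hold with the same proofs. In (iii), consider all sample sizes $1\le m\le2N^{3\delta}/\kappa$ at once. For these, $\phi_v\ge-2m^2\kappa/W\ge-1$. Apply Lemma~\ref{lem:exp} with $\psi_v=N^{-\delta}\min(\phi_v,1)$ and $t=3m\log(2N)$. The total failure probability is at most $\sum_{m\ge1}(2N)^{-m}\le1/N$, and $\sum_v\sigma(v)\psi_v^2\lesssim N^{-2\delta}\kappa m^2$. So for all these samples,
\begin{equation}\label{eq:clip2}
\sum_{v\in I}Y(v)\min(\phi_v,1)\lesssim N^{-\delta}\kappa m^2+N^\delta m\log N .
\end{equation}

Given a probability distribution $g$ on $[2N]$, put
\[
K:=\kappa+W\|g\|_2^2+\|g_+\|_2^2,\qquad m:=\lceil N^{3\delta}/K\rceil\le2N^{3\delta}/\kappa .
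\]
The right side of \eqref{eq:clip2} is then $\lesssim m^2N^{-\delta}K$. The bounds \eqref{eq:split} and \eqref{eq:H} are unchanged.

To count light collisions, note that $q_v\le\sum_cg(c)g_+(c+v)$. Hence
\[
\sum_{v\in S}q_v\le\|g_+\|_2^2\le K,\qquad q_v\le\|g\|_2\|g_+\|_2\le KW^{-1/2}.
\]
Each $(i,j)$ shares an index with $2(m-1)$ other index pairs, for which we use \eqref{eq:light}. The remaining $(m-1)^2$ pairs are independent of it. Thus
\[
\Eaux L_v(L_v-1)\le m^2q_v\big(2(m-1)\tau+(m-1)^2q_v\big).
\]
Since $m-1\le N^{3\delta}/K$, $\tau\le(2DK/W)^{1/2}$ and $K\ge\kappa$, the factor in parentheses is
\[
\lesssim N^{3\delta}D^{1/2}(\kappa W)^{-1/2}+N^{6\delta}\kappa^{-1}W^{-1/2}\lesssim N^{-\delta}.
\]
Therefore \eqref{eq:expand} and \eqref{eq:split} give
\[
\|Y*g\|_2^2\lesssim W\|g\|_2^2+N^{-\delta}K .
\]
Finally, $\|g_+\|_2\le\|Y*g\|_2+\|\sigma\|_2$, so $K\lesssim\kappa+W\|g\|_2^2+\|Y*g\|_2^2$. For large $N$, the term $N^{-\delta}\|Y*g\|_2^2$ can be absorbed into the left side, which proves \eqref{eq:key2}.
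\end{proof}

\end{document}
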